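# A short proof that the linearization of a germ depends regularly on the multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carminati and Marmi proved that the linearization of a holomorphic germ is a Whitney-smooth function of the multiplier on large compact sets crossing the unit circle, and that it has Gevrey asymptotic expansions at Diophantine points. We give a short, self-contained proof. A pigeonhole argument bounds each Taylor coefficient on a small disc of multipliers, and Cauchy's inequalities and the Schwarz lemma then give all the regularity statements. The same proof gives $C^r$-holomorphy on the Brjuno domain of level $M$ with radius $\mathrm{const}\cdot e^{-(r+1)M}$. We show that this exponent is optimal.

## 1. Introduction

### 1.1 Setting

Let $f(z)=z+\sum_{j\ge2}f_jz^j$ be a holomorphic germ. Fix $A>0$ with $|f_j|\le A^{j-1}$ for all $j$, and put
$$c=\frac1{192A}.$$
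If $f$ is univalent on the unit disc $\mathbb D$, as in [CM], one can take $A=8$, since $|f|\le2$ on $|z|=1/2$ by Koebe's growth theorem. Then $c$ is universal.

Let $F_\lambda=\lambda f$. The equation $F_\lambda(H_\lambda(z))=H_\lambda(\lambda z)$ has the formal solution $H_\lambda(z)=\sum_{k\ge1}h_k(\lambda)z^k$, where the rational functions $h_k$ are given by
$$h_1=1,\qquad h_k=\frac1{\lambda^{k-1}-1}\sum_{j=2}^kf_j\sum_{k_1+\dots+k_j=k}h_{k_1}\cdots h_{k_j}.\tag{1}$$
We study $H:\lambda\mapsto H_\lambda$ as a map into the Banach space $X_\rho$ of bounded holomorphic functions on the disc of radius $\rho>0$.

Let $K\subset\mathbb C$ be compact and $r\in\{0,1,\dots,\infty\}$. A map $G:K\to X_\rho$ belongs to $C^r_{\rm hol}(K,X_\rho)$ if there are maps $G^{(m)}:K\to X_\rho$, for the integers $0\le m\le r$, such that $G^{(0)}=G$ and, whenever $m+l\le r$,
$$\Big\|G^{(m)}(b)-\sum_{j=0}^lG^{(m+j)}(a)\frac{(b-a)^j}{j!}\Big\|=o(|b-a|^l)\tag{2}$$
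uniformly for $a,b\in K$ as $|b-a|\to0$. For $K\subset\mathbb P^1$ one uses the charts $\lambda$ and $1/\lambda$.

### 1.2 Previous results

Siegel [Si] and Brjuno [Br] proved the convergence of $H_\lambda$ for $\lambda=e^{2\pi i\alpha}$ under arithmetic conditions. Yoccoz [Yo] bounded the radius below by $\mathrm{const}\cdot e^{-\mathcal B(\alpha)}$. Here one can take
$$\mathcal B(\alpha)=\sum_{k\ge0}\frac{\log a_{k+1}}{q_k},$$
where the $a_k$ are the partial quotients of $\alpha$ and the $p_k/q_k$ are its convergents; $\mathcal B=\infty$ on $\mathbb Q$.

Following Herman [He], Risler [Ri] and Marmi–Sauzin [MS], Carminati and Marmi [CM] proved two theorems.

* **Global regularity (their Theorem A).** For every $\varepsilon>0$ there are $\rho>0$ and connected closed sets $C^*\subset C\subset\mathbb P^1$, with $\operatorname{area}(\mathbb C\setminus C^*)\le\varepsilon$ and $\operatorname{length}(C\cap\mathbb S^1)\ge2\pi-\varepsilon$, such that $H\in C^1_{\rm hol}(C,X_\rho)$ and $H\in C^\infty_{\rm hol}(C^*,X_\rho)$. Any prescribed Brjuno point can be included in $C^*$.
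* **Local regularity (their Theorem B).** At a Diophantine point of exponent $\tau$, the map $H$ has a Gevrey-$\tau$ expansion in discs tangent to $\mathbb S^1$.

Their proof starts from a coefficient bound obtained with Davie's lemma [Da, CaM]. It then describes the gaps of the sublevel sets of $\mathcal B$, and estimates Cauchy integrals around those gaps for three families of sets.

Fauvet, Menous and Sauzin [FMS1] reproved and improved the $C^1$ statement using Écalle's tree formalism. Their estimates also rely on Davie's lemma. For a fixed multiplier, proofs of Yoccoz's lower bound that avoid this lemma are given in [GLS, FMS2].

### 1.3 Results

We measure the distance to the roots of unity directly. For real $s\ge1$ and $\lambda=e^\zeta$, put
$$\delta_s(\lambda)=\min\Big(1,\ \min_{p\in\mathbb Z,\ 1\le q\le s}\Big|\zeta-2\pi i\frac pq\Big|\Big),\qquad\delta_s(0)=\delta_s(\infty)=1,$$
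$$\beta(\lambda)=\int_1^\infty\log\frac1{\delta_s(\lambda)}\,\frac{ds}{s^2}\in[0,\infty].$$
We have $\beta(e^{2\pi i\alpha})\le\mathcal B(\alpha)+2$ by (9) below, so $\beta$ is finite at every Brjuno point. For a nonempty compact set $K\subset\mathbb P^1$, put
$$\beta_K=\sup_K\beta,\qquad L_K=\limsup_{n\to\infty}\frac1n\log\frac1{\min_K\delta_n}.$$

**Theorem 1.** *Suppose $\beta_K<\infty$. Then $L_K\le\beta_K$, and for every integer $r\ge0$,*
$$H\in C^r_{\rm hol}(K,X_\rho)\qquad\text{whenever }\rho<c\,e^{-\beta_K-rL_K}.$$
*If $L_K=0$, then $H\in C^\infty_{\rm hol}(K,X_\rho)$ whenever $\rho<c\,e^{-\beta_K}$.*

The global theorem of [CM] follows, in the stronger form $C^*=C$.

**Theorem A.** *Let $\varepsilon>0$, and let $\lambda_0$ be any point with $\beta(\lambda_0)<\infty$. There are $\rho>0$ and a path-connected compact set $C\subset\mathbb P^1$ containing $\lambda_0$ such that*
$$\operatorname{area}(\mathbb C\setminus C)\le\varepsilon,\qquad\operatorname{length}(C\cap\mathbb S^1)\ge2\pi-\varepsilon,\qquad H\in C^\infty_{\rm hol}(C,X_\rho).$$

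**Theorem B.** *Let $\lambda_0=e^{2\pi i\alpha}$, where $\alpha$ is real and $|\alpha-p/q|\ge\gamma q^{-\tau}$ for all $p/q$, with $\gamma>0$ and $\tau\ge2$. Let $\Delta^-\subsetneq\mathbb D$ and $\Delta^+\subset\mathbb C\setminus\mathbb D$ be discs tangent to $\mathbb S^1$ at $\lambda_0$, and let $Q=\overline{\Delta^-\cup\Delta^+}$.*

*(i) There are $\rho,b_1,b_2>0$ such that $H\in C^\infty_{\rm hol}(Q,X_\rho)$ and, for all $\lambda\in Q$ and $N\ge0$,*
$$\Big\|H_\lambda-\sum_{j<N}H^{(j)}(\lambda_0)\frac{(\lambda-\lambda_0)^j}{j!}\Big\|_{X_\rho}\le b_1b_2^N\,\Gamma(1+\tau N)\,|\lambda-\lambda_0|^N.\tag{3}$$

*(ii) For every $\rho<c\,e^{-\beta(\lambda_0)}$, a bound independent of the discs, the same conclusions hold on the intersection of $Q$ with a small closed disc centred at $\lambda_0$.*

In [CM], Theorem B is worded with $\rho$ chosen before the discs. That wording has to be read locally at $\lambda_0$, as in (ii). Indeed, for $f(z)=z/(1-z)$ one has $H_\lambda(z)=z/(1-z/(\lambda-1))$, with radius of convergence $|\lambda-1|$, and large discs $\Delta^-$ come arbitrarily close to $1$.

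### 1.4 What is new

The main contribution is the proof, which occupies Sections 2–4. It quotes no small-divisor result. It uses no continued fractions, no description of gaps, no integration over the boundary of the parameter set and no operator formalism.

The simplification comes from bounding $h_{n+1}$ by a product of $n$ reciprocals of Lipschitz functions of the *complex* multiplier. Such a bound persists on a small disc around each point, so the shape of $K$ is irrelevant. One Taylor estimate then covers the $C^1$, $C^\infty$ and Gevrey cases.

Section 5 recovers the results of [CM] on their particular domains, with better exponents in the radii. It also determines the optimal exponent for every order of smoothness.

Several ingredients have precedents. Lemma 2 is a form of the Siegel–Brjuno–Davie counting argument and is close to the tree estimates of [FMS2]. The function $\beta$ is a variant of Rüssmann's integral form of the Brjuno condition and of the series in [GLS, FMS2]. I claim no novelty for the resulting bound at a fixed multiplier. Deducing Whitney smoothness from bounds on shrinking complex neighbourhoods is familiar in KAM theory [Pö]. The use of uniformly small Brjuno tails to obtain $C^\infty$ regularity is due to Risler [Ri].

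## 2. The coefficients

The function $\delta_s$ has the following properties.

* **(D1)** It is nonincreasing in $s$, and $\delta_s(1/\lambda)=\delta_s(\lambda)$.
* **(D2)** It does not decrease as $\lambda$ moves radially away from $\mathbb S^1$, and $\delta_s(\lambda)\ge\min(1,|\log|\lambda||)$.
* **(D3)** It is $3$-Lipschitz on $\mathbb C$.

The first two are immediate. For the third, note that $\delta_s$ is $1$-Lipschitz in $\log\lambda$ and constant on $|\lambda|\le1/e$.

For $n\ge1$, let $\mathcal T_n$ be the set of plane rooted trees with $n+1$ leaves in which every *node* (non-leaf vertex) $v$ has $j(v)\ge2$ children. We draw the root at the top. Give the node $v$ the *weight* $j(v)-1\ge1$. The total weight is $n$, so there are at most $n$ nodes and at most $2n$ edges.

Walking around a tree encodes it by a word of length at most $4n$ in the letters "down" and "up". Padding this word with "up" to length $4n$ loses no information. Hence $\#\mathcal T_n\le16^n$.

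Let $n(v)+1$ be the number of leaves of the subtree rooted at $v$, so that $n(v)=0$ for a leaf. Iterating (1) gives
$$h_{n+1}(\lambda)=\sum_{T\in\mathcal T_n}\ \prod_{v\text{ node of }T}\frac{f_{j(v)}}{\lambda^{n(v)}-1}.\tag{4}$$

**Lemma 2.** *Let $T\in\mathcal T_n$ and $\lambda\in\mathbb C$. The $i$-th smallest of the divisors $|\lambda^{n(v)}-1|$, as $v$ runs over the nodes of $T$, is at least $\delta_{n/i}(\lambda)/6$.*

*Proof.* Call this divisor $t$. Since $\delta_{n/i}\le1$, we may assume $t\le1/2$; in particular $\lambda\ne0$.

Mark $i$ nodes whose divisors are at most $t$. The *piece* of a marked node $v$ consists of $v$ and all nodes reached from it by moving down through unmarked nodes only. The $i$ pieces are disjoint. So one of them, say that of $v$, has total weight $m$ with $1\le m\le n/i$.

Exactly $m+1$ edges leave this piece downwards. Each of their lower ends $w_0,\dots,w_m$ is a leaf or a marked node. Counting the leaves below $v$ gives
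$$m=n(v)-n(w_0)-\dots-n(w_m).$$
Each of the $m+2$ numbers $\lambda^{n(v)},\lambda^{n(w_0)},\dots,\lambda^{n(w_m)}$ lies within $t$ of $1$, so it has a logarithm of modulus at most $2t$. Therefore $\lambda^m=e^\xi$ with $|\xi|\le2t(m+2)\le6tm$. Thus $\lambda e^{-\xi/m}$ is an $m$-th root of unity, and $\delta_{n/i}(\lambda)\le|\xi|/m\le6t$. ∎

**Proposition 3.** *Let $a\in\mathbb C$ with $\beta(a)<\infty$, and let $n\ge1$. Then*
$$|h_{n+1}(\lambda)|\le\big(e^{\beta(a)}/c\big)^n\qquad\text{for }|\lambda-a|\le\delta_n(a)/6.$$
*The function $\lambda\mapsto h_{n+1}(1/\lambda)$ satisfies the same bound on the same disc.*

*Proof.* In each term of (4), the product of the numerators has modulus at most $A^n$. There are at most $n$ divisors, and $6/\delta_s\ge1$. So Lemma 2 gives
$$|h_{n+1}(\lambda)|\le(16A)^n\prod_{i=1}^n\frac6{\delta_{n/i}(\lambda)}.\tag{5}$$
This also holds at $\infty$, where $h_{n+1}$ vanishes. The right side is invariant under $\lambda\mapsto1/\lambda$.

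On the given disc, (D1) and (D3) give $\delta_{n/i}(\lambda)\ge\delta_{n/i}(a)-\delta_n(a)/2\ge\delta_{n/i}(a)/2$. Since $x\mapsto\log(1/\delta_{1/x}(a))$ is nonincreasing,
$$\frac1n\sum_{i=1}^n\log\frac1{\delta_{n/i}(a)}\le\int_0^1\log\frac1{\delta_{1/x}(a)}\,dx=\beta(a).$$
So the right side of (5) is at most $(192Ae^{\beta(a)})^n$ on the disc. ∎

## 3. Proof of Theorem 1

In the next lemma, the point $b$ may lie outside the disc, and $g$ may have poles between $a$ and $b$.

**Lemma 4.** *Let $g$ be a rational function with $|g|\le S$ on the disc $|\lambda-a|\le R$ and at a point $b\in\mathbb C$. For every integer $N\ge1$ and every $\sigma\in[N-1,N]$,*
$$\Big|g(b)-\sum_{j<N}g^{(j)}(a)\frac{(b-a)^j}{j!}\Big|\le(N+1)\,S\,\Big(\frac{|b-a|}R\Big)^\sigma.$$

*Proof.* Put $x=|b-a|/R$. By Cauchy's inequalities, the $j$-th term of the sum has modulus at most $Sx^j$. So for $x\ge1$ the remainder is at most $(N+1)Sx^{N-1}$.

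In particular, the remainder is at most $(N+1)S$ everywhere on the boundary circle. It vanishes to order at least $N$ at $a$. By the Schwarz lemma, it is at most $(N+1)Sx^N$ for $x\le1$. ∎

*Proof of Theorem 1.* Every nonincreasing function $\psi:[1,\infty)\to(0,1]$ satisfies
$$\frac1n\log\frac1{\psi(n)}\le\int_n^\infty\log\frac1{\psi(s)}\,\frac{ds}{s^2}.\tag{6}$$
Taking $\psi(s)=\delta_s(\lambda)$ for $\lambda\in K$ gives $L_K\le\beta_K$.

By (D1) and Proposition 3, the argument is the same in both charts, so assume $K\subset\mathbb C$. Put
$$\theta=\rho\,e^{\beta_K}/c,\qquad R_n=\tfrac1{12}\min_K\delta_n.$$
By hypothesis $\theta e^{rL_K}<1$. Choose $\eta\in(0,1]$ with $\theta e^{(r+\eta)L_K}<1$. The root test gives
$$\Sigma:=\sum_{n\ge1}\theta^nR_n^{-r-\eta}<\infty.$$

By Proposition 3, $\rho^n|h_{n+1}|\le\theta^n$ within distance $2R_n$ of $K$. By Cauchy's inequalities,
$$\rho^n\,|h_{n+1}^{(m)}|\le m!\,\theta^nR_n^{-m}\qquad\text{within distance }R_n\text{ of }K.$$
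Since $R_n\le1$, the series $H^{(m)}(\lambda):=\sum_kh_k^{(m)}(\lambda)z^k$ converges in $X_\rho$, uniformly on $K$, for every $m\le r$.

Let $m+l\le r$ and $a,b\in K$. Apply Lemma 4 to $g=h_{n+1}^{(m)}$ with $R=R_n$, $N=l+1$ and $\sigma=l+\eta$. Multiply by $\rho^{n+1}$ and sum over $n\ge1$; the constant coefficient $h_1$ contributes no remainder. The left side of (2), for $G=H$, is then at most
$$(l+2)\,m!\,\rho\,\Sigma\,|b-a|^{l+\eta}.$$
This proves (2). If $L_K=0$, the same $\rho$ and the same maps $H^{(m)}$ serve for all $r$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* For $0<\gamma<1$, put
$$\psi(s)=\min\big(\gamma s^{-3},\delta_s(\lambda_0)\big),\qquad C=\{\lambda\in\mathbb P^1:\ \delta_s(\lambda)\ge\psi(s)\text{ for all }s\ge1\}.$$
The set $C$ is compact and contains $\lambda_0$, $0$ and $\infty$. Moreover,
$$\beta_C\le\int_1^\infty\log\frac1{\psi(s)}\,\frac{ds}{s^2}\le\beta(\lambda_0)+3+\log\frac1\gamma<\infty.$$
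The tails of this integral tend to zero, so $L_C=0$ by (6). Theorem 1 gives $H\in C^\infty_{\rm hol}(C,X_\rho)$ for some $\rho>0$.

The complement of $C$ is covered by the images under $\exp$ of the discs
$$|\zeta-2\pi ip/q|<\gamma q^{-3},\qquad0\le p<q.$$
Their radii are at most $\gamma$ and add up to less than $2\gamma$. They lie in the strip $|\operatorname{Re}\zeta|<1$, where $|\exp'|<e$. Hence
$$\operatorname{length}(\mathbb S^1\setminus C)\le4\gamma,\qquad\operatorname{area}(\mathbb C\setminus C)\le2\pi e^2\gamma^2.$$
Both are at most $\varepsilon$ when $\gamma$ is small.

By (D2), every point of $C$ is joined to $0$ or to $\infty$ by a radial path in $C$. A point of the nonempty set $C\cap\mathbb S^1$ is joined to both. So $C$ is path-connected. ∎

*Proof of Theorem B.* We have $\gamma\le1/2$ (take $q=1$), so $\delta_s(\lambda_0)\ge\gamma s^{-\tau}$.

The compact set $Q$ meets $\mathbb S^1$ only at $\lambda_0$, where the two discs have quadratic contact with $\mathbb S^1$. By (D2), there is therefore $\mu>0$ with $\delta_s(\lambda)\ge\mu|\lambda-\lambda_0|^2$ for all $\lambda\in Q$ and $s\ge1$. Using (D3) and $\delta_s\le1$, we get
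$$\gamma s^{-\tau}\le\delta_s(\lambda_0)\le\delta_s(\lambda)+3|\lambda-\lambda_0|\le(1+3\mu^{-1/2})\,\delta_s(\lambda)^{1/2}.$$
Thus $\delta_s\ge\mathrm{const}\cdot s^{-2\tau}$ on $Q$. It follows that $L_Q=0$. By dominated convergence, $\beta$ is finite and continuous on $Q$.

For (i), take $K=Q$ and any $\rho<ce^{-\beta_K}$. For (ii), the continuity of $\beta$ lets us take for $K$ the intersection of $Q$ with a closed disc about $\lambda_0$ so small that $\rho<ce^{-\beta_K}$. In both cases Theorem 1 gives $H\in C^\infty_{\rm hol}(K,X_\rho)$. In particular $H$ is bounded on $K$, which is (3) for $N=0$.

Write $\rho e^{\beta_K}/c=e^{-2u}$ with $u>0$, and let $N\ge1$. By Proposition 3, $\rho^n|h_{n+1}|\le e^{-2un}$ on $K$ and on the disc of radius $\gamma n^{-\tau}/6$ about $\lambda_0$. For $\lambda\in K$, Lemma 4 with $\sigma=N$ therefore bounds the left side of (3) by
$$(N+1)\,\rho\,(6/\gamma)^N\,|\lambda-\lambda_0|^N\sum_{n\ge1}n^{\tau N}e^{-2un}.\tag{7}$$
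For $x,y>0$ we have $y^xe^{-y}\le\int_y^\infty t^xe^{-t}\,dt\le\Gamma(1+x)$. Taking $x=\tau N$ and $y=un$ shows that the sum in (7) is at most
$$\frac{u^{-\tau N}\,\Gamma(1+\tau N)}{e^u-1}.$$
Since $N+1\le2^N$, this proves (3) with $b_2=12/(\gamma u^\tau)$. ∎

## 5. The Brjuno domains and the optimal radius

We first compare $\beta$ with $\mathcal B$. We use the classical best-approximation inequality [Kh]: for irrational $\alpha$,
$$|q\alpha-p|\ge|q_k\alpha-p_k|>\frac1{2q_{k+1}}\qquad(1\le q<q_{k+1}).$$
Since $q_{k+1}\le2a_{k+1}q_k$, it gives
$$\delta_s(e^{2\pi i\alpha})\ge\frac1{a_{k+1}s^2}\qquad(q_k\le s<q_{k+1}).\tag{8}$$
Taking logarithms and integrating against $ds/s^2$, we obtain
$$\beta(e^{2\pi i\alpha})\le\mathcal B(\alpha)+2.\tag{9}$$

Fix $\kappa\in(0,1)$. For a nonempty $\mathbb Z$-periodic set $E\subset\mathbb R$, define the compact set
$$C(E)=\{e^{2\pi i\xi}:\ |\operatorname{Im}\xi|\ge\kappa\operatorname{dist}(\operatorname{Re}\xi,E)\}\cup\{0,\infty\}.$$
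For $M>0$ and a sequence $M_j\downarrow0$, put
$$E_M=\{\mathcal B\le M\},\qquad E^*=\Big\{\alpha\notin\mathbb Q:\ \sum_{k\ge j}\frac{\log a_{k+1}}{q_k}\le M_j\text{ for all }j\ge0\Big\}.$$
In [CM], $C^1$-holomorphy is proved on $C(E_M)$ with radius $\mathrm{const}\cdot e^{-5M}$, and $C^\infty$-holomorphy on $C(E^*)$ with radius $\mathrm{const}\cdot e^{-3M_0}$.

**Theorem C.** *Let $c'=c\kappa/(2e^2)$.*

1. *For every integer $r\ge0$, $H\in C^r_{\rm hol}(C(E_M),X_\rho)$ if $\rho<c'e^{-(r+1)M}$.*
2. *$H\in C^\infty_{\rm hol}(C(E^*),X_\rho)$ if $\rho<c'e^{-M_0}$.*
3. *For every $M>0$ there is a univalent $f$ on $\mathbb D$ such that, for all integers $r\ge0$ and all $\rho>e^{-(r+1)M}$, $H\notin C^r_{\rm hol}(C(E_M),X_\rho)$.*

Part 1, with $r=1$ and $M\to\infty$, gives the monogenic dependence of [CM]. Part 3 shows that $C^\infty$-holomorphy on $C(E_M)$ itself can fail for every $\rho>0$.

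*Proof of 1 and 2.* On $E_M$ we have $\log a_{k+1}\le Mq_k$. So (8) and (9) give, for $\alpha\in E_M$,
$$\beta(e^{2\pi i\alpha})\le M+2,\qquad\delta_n(e^{2\pi i\alpha})\ge n^{-2}e^{-Mn}.$$

On $E^*$, fix $j$. For $k\ge j$ we have $\log a_{k+1}\le M_jq_k$. The quotients $a_1,\dots,a_j$ are bounded by a constant $D_j\ge1$, by induction from $a_{k+1}\le e^{M_0q_k}$. So for $\alpha\in E^*$,
$$\beta(e^{2\pi i\alpha})\le M_0+2,\qquad\delta_n(e^{2\pi i\alpha})\ge D_j^{-1}n^{-2}e^{-M_jn}.$$
All these bounds pass to the closures of $E_M$ and $E^*$, by the continuity of $\delta_s$ and Fatou's lemma.

Now let $e^{2\pi i\xi}\in C(E)$, and let $\alpha\in\overline E$ be nearest to $\operatorname{Re}\xi$. For every real $x$,
$$|\alpha-x|\le\kappa^{-1}|\operatorname{Im}\xi|+|\operatorname{Re}\xi-x|\le\frac2\kappa|\xi-x|.$$
Hence $\delta_s(e^{2\pi i\xi})\ge\frac\kappa2\,\delta_s(e^{2\pi i\alpha})$ for all $s$. It follows that
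$$\beta_{C(E_M)}\le M+2+\log\tfrac2\kappa,\qquad L_{C(E_M)}\le M,$$
$$\beta_{C(E^*)}\le M_0+2+\log\tfrac2\kappa,\qquad L_{C(E^*)}\le\inf_jM_j=0.$$
Theorem 1 gives both statements.

*Proof of 3.* For $k\ge2$, let $p/q=[0;1,\dots,1]$, with $k$ ones. Then $q=q(k)$ is strictly increasing in $k$. Let $\alpha_k\in(0,1)$ have all partial quotients equal to $1$, except $a_{k+1}=\lfloor e^{Mq}\rfloor$. Then $\mathcal B(\alpha_k)\le M$, so $\lambda_k=e^{2\pi i\alpha_k}$ lies in $C(E_M)$. Also $|\alpha_k-p/q|=e^{-Mq+o(q)}$.

Consider
$$g_q(\lambda)=\frac1{\lambda^q-1}=\frac1q\sum_{\omega^q=1}\frac\omega{\lambda-\omega}.$$
One pole is at distance $e^{-Mq+o(q)}$ from $\lambda_k$. For large $k$, the others are at distance at least $1/q$. So for each fixed $r$,
$$|g_q^{(r)}(\lambda_k)|=e^{(r+1)Mq+o(q)}.\tag{10}$$

Choose a sequence $r(k)$ that takes every nonnegative integer value infinitely often. By (1), $h_{q+1}-f_{q+1}g_q$ depends only on $f_2,\dots,f_q$. Since $\max_\pm|x\pm y|\ge|y|$, we can choose $f_j=\pm j^{-3}$ successively so that, for every $k$,
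$$|h_{q+1}^{(r(k))}(\lambda_k)|\ge(q+1)^{-3}\,|g_q^{(r(k))}(\lambda_k)|.\tag{11}$$
The resulting $f$ is univalent on $\mathbb D$, because $|f'-1|\le\sum_{j\ge2}j^{-2}<1$ there.

Suppose $H\in C^r_{\rm hol}(C(E_M),X_\rho)$. The set $C(E_M)$ has no isolated points, so the derivatives in (2) are limits of difference quotients. The coefficient of $z^{q+1}$ in $H^{(r)}$ is therefore $h_{q+1}^{(r)}$. Since $H^{(r)}$ is continuous on a compact set, Cauchy's inequalities show that $\rho^{q+1}|h_{q+1}^{(r)}(\lambda_k)|$ is bounded in $k$. Letting $k\to\infty$ with $r(k)=r$ in (10) and (11) gives $\rho\le e^{-(r+1)M}$. ∎
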